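\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\map}{\mathfrak{m}}
\newcommand{\intersec}{\operatorname{i}}
\newcommand{\chords}{\mathcal{C}}
\newcommand{\maps}{\mathcal{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Geod}{\mathsf{Geod}}

\begin{document}

\title{\bf Double-scaled SYK from planar maps for all $0\le q\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budd proved that, for the face weights associated to the double-scaled Sachdev-Ye-Kitaev model, the bipartite planar maps with a given boundary metric have total weight $q$ to the power of a crossing number.
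This is an identity of formal power series.
It was known to hold for real $0<q<0.042$, while absolute convergence fails for $q>0.21$.
We show that it holds on the whole interval $0\le q\le 1$ when the maps are summed by their number of faces or by their number of vertices.
The convergence is uniform in $q$, and we find the optimal uniform rate.
We also prove the conjectured monotonicity of the absolute weights, which determines the exact range of absolute convergence.
Finally, we answer a question of Budd by giving a subfamily of maps for which the identity is a finite sum, valid for every $q$.
\end{abstract}

\section{Introduction}

The moments of the double-scaled Sachdev-Ye-Kitaev model (\emph{DSSYK}) are sums over chord diagrams with a weight $q=e^{-\lambda}$ per crossing \cite{Berkooz}.
Jafferis, Kolchmeyer, Mukhametzhanov and Sonner \cite{Jafferis} found a one-matrix model with the same large-$N$ moments.
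Its planar diagrams form the \emph{ETH planar map model}.
Budd \cite{Budd} recently gave the chords a geometric meaning in this model: the graph distances between boundary vertices of a map define a chord diagram, and the maps with a given diagram add up to its DSSYK weight.

Budd's theorem concerns formal power series in $q$.
It yields an equality of real numbers where the sum over maps converges absolutely, which by \cite[Cor.~2]{Budd} is the case for $0<q<0.042$ and is not the case for $q>0.21$.
The connection with Jackiw-Teitelboim gravity, however, arises as $q\to1$.
That limit of the matrix model has been studied starting from its spectral curve \cite{Okuyama,Alfinito}, but to our knowledge the sum over maps has not been shown to converge there.
Question~2 of \cite{Budd} asks whether another family of maps, with other weights, could reach this regime.

In this work we show that the original maps and weights already reach it.
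The planar perturbation series of the ETH model, with any prescribed boundary metric, converges to the DSSYK weight for all $q\in[0,1]$.
The reason is that the face weights are rescaled factorial moments of Kingman's coalescent, whose generating function has only real zeros by a theorem of Liggett and Vandenberg-Rodes \cite{LV}.

\subsection{Main results}

We use the notation of \cite{Budd}.
A \emph{chord diagram} $\chi\in\chords_{2n}$ is a pairing of the points $1,\ldots,2n$, placed counterclockwise on a circle.
We write $\chi(a)$ for the partner of $a$ and $\intersec(\chi)$ for the number of pairs of crossing chords.
For half-integers $a,b$, let $d_\chi(a,b)$ be the number of chords separating $a$ from $b$.
This pseudometric determines $\chi$.

All \emph{maps} are planar, bipartite and rooted at a corner of the outer face, whose degree is the \emph{perimeter}.
We denote the numbers of inner faces, vertices and edges of $\map$ by $\mathsf{F}(\map)$, $\mathsf{V}(\map)$ and $\mathsf{E}(\map)$.
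If the perimeter is $2n$, the outer corners are labelled $\frac12,\ldots,2n-\frac12$ counterclockwise from the root, and the graph distance induces a pseudometric $d_\map$ on the labels.
By \cite[Prop.~3]{Budd} we have $d_\map=d_\chi$ for a unique $\chi=\Geod(\map)$, the \emph{geodesic chord diagram}, and every set $\maps_\chi=\{\map:\Geod(\map)=\chi\}$ is nonempty.
Given $\bt=(t_2,t_4,\ldots)$, let $w_\bt(\map)$ be the product of $t_{\deg f}$ over the inner faces $f$, and put
\[
F(\bt;\chi)=\sum_{\map\in\maps_\chi}w_\bt(\map),\qquad F_{2n}(\bt)=\sum_{\chi\in\chords_{2n}}F(\bt;\chi).
\]
The ETH weights are
\begin{equation}\label{eq:weights}
t_{2k}(q)=\delta_{k,1}+(q-1)^k\sum_{\ell\ge k}q^{\binom{\ell}{2}}\frac{2\ell-1}{2k-1}\binom{\ell+k-2}{\ell-k},
\end{equation}
and \cite[Thm.~1]{Budd} states that, as formal power series in $q$,
\begin{equation}\label{eq:budd}
F(\bt(q);\chi)=q^{\intersec(\chi)}.
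\end{equation}

We now take $q$ real.
At $q=1$ the weights are defined by their limits, which are $t_{2k}(1)=\delta_{k,1}+(-2)^k(k-1)!/(2k-1)!$ by Lemma~\ref{lem:monotone}.
For $\mathsf{S}\in\{\mathsf{F},\mathsf{V},\mathsf{E}\}$ let
\[
a^{\mathsf{S}}_N(q;\chi)=\sum_{\map\in\maps_\chi,\ \mathsf{S}(\map)=N}w_{\bt(q)}(\map).
\]
Thus $a_N^{\mathsf F}$ is the contribution of order $N$ in perturbation theory around the Gaussian matrix model.
We will see that these sums converge absolutely for $q\in[0,1]$, with one exception.
For $\mathsf S=\mathsf V$ and $q=1$, the faces of degree two produce geometric series with ratio $t_2(1)=-1$, and we define $a_N^{\mathsf V}(1;\chi)$ as the limit for $q\uparrow1$.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\chi\in\chords_{2n}$. For every $q\in[0,1]$,
\begin{equation}\label{eq:main}
\sum_{N\ge0}a^{\mathsf F}_N(q;\chi)=\sum_{N\ge0}a^{\mathsf V}_N(q;\chi)=q^{\intersec(\chi)}.
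\end{equation}
The terms of these series satisfy the following estimates.
\begin{enumerate}[(i)]
\item If $q<1$, they are $O(\theta^N)$ for some $\theta=\theta(q)<1$ that does not depend on $\chi$.
\item There is a constant $C_n$ such that for all $q\in[0,1]$ and $N\ge2$,
\[
|a_N^{\mathsf F}(q;\chi)|\le C_n\frac{(\log N)^{n}}{N^2},\qquad |a_N^{\mathsf V}(q;\chi)|\le C_n\frac{(\log N)^{n-1}}{N^2}.
\]
\item Both bounds are optimal for every $n$: at $q=1$, neither can be replaced by a little-$o$ estimate valid for all $\chi\in\chords_{2n}$.
\end{enumerate}
\end{theorem}

For example, the diagram with a single chord has $a_N^{\mathsf V}(1;\chi)=\frac1{N(N-1)}$ for $N\ge2$.

\paragraph{Correlation functions.}
At fixed perimeter, the matter correlators of DSSYK are finite linear combinations of the weights $q^{\intersec(\chi)}$, with coefficients determined by $d_\chi$ \cite[Sec.~1.1]{Budd}.
By Theorem~\ref{thm:main} they are given by convergent series of planar map observables for all $q\in[0,1]$, and the limit $q\to1$ may be taken term by term.

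\paragraph{Absolute convergence.}
The grouping of maps in \eqref{eq:main} matters.
Budd observed numerically that each $|t_{2k}(q)|$ increases with $q$, and noted that this would imply a sharp threshold $q_*\approx0.0694$ for absolute convergence \cite[Sec.~1.1]{Budd}.
We prove this, and show that summing by edges does not get past the threshold.

\begin{theorem}\label{thm:threshold}
For each $k\ge1$, $|t_{2k}(q)|$ is strictly increasing on $[0,1]$.
There is a $q_*\in(0,1)$, characterized by \eqref{eq:qstar} below, such that for $q\in[0,1]$ and every nonempty $\chi$ the following are equivalent: the sum $\sum_{\map\in\maps_\chi}w_{\bt(q)}(\map)$ converges absolutely; the series $\sum_Na_N^{\mathsf E}(q;\chi)$ converges; $q\le q_*$.
\end{theorem}

The difference between edges and vertices comes from the signs.
For $q\in(0,1]$ the sign of $t_{2k}(q)$ is $(-1)^k$, so a map of perimeter $2n$ has sign $(-1)^{\mathsf E(\map)-n}$.\footnote{In \cite[Sec.~1.1]{Budd} this sign is given as $(-1)^{\mathsf V(\map)-n-1}$, which fails for a single quadrangle. The identity \eqref{eq:budd} is not affected.}
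Maps with the same number of edges never cancel, whereas maps with the same number of vertices or faces do.

\paragraph{A finite model.}
Absolute convergence for all $q$ can be obtained by passing to a subfamily.
A \emph{drawing} of $\chi$ represents its chords by simple arcs in the disk, any two of which are disjoint or meet in one point where they cross.
More than two arcs may pass through the same point.
Drawings are considered up to homeomorphisms that fix the boundary.
The dual of a drawing is a map with a vertex for each region and an inner face of degree $2k$ for each point where $k\ge2$ arcs cross.
We call the maps obtained in this way \emph{reduced}.

\begin{theorem}\label{thm:reduced}
Let $t'_{2k}=(-1)^kq^{\binom k2}$ for $k\ge2$.
Each $\maps_\chi$ contains finitely many reduced maps, and for every $q\in\mathbb C$,
\[
\sum_{\map\in\maps_\chi\ \mathrm{reduced}}w_{\bt'}(\map)=q^{\intersec(\chi)}.
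\]
\end{theorem}

This answers Question~2 of \cite{Budd}.
The weight $t'_{2k}$ is the lowest-order term of \eqref{eq:weights}.

\paragraph{Negative $q$.}
The weights \eqref{eq:weights} are defined for $|q|<1$, so one might hope that \eqref{eq:main} holds for all $q\in(-1,1]$.
This is false: it fails for a single chord at $q=-\frac12$ (Proposition~\ref{prop:negative}).

\subsection{Questions}

The following points are left open.
\begin{enumerate}[1.]
\item The Schwarzian regime requires $n\to\infty$ together with $q\to1$, and we do not control the growth of $C_n$. \emph{How many faces are needed to approximate the chord ensemble in that regime?}
\item \emph{For which negative or complex $q$ does \eqref{eq:main} hold?}
\item Our proof of Theorem~\ref{thm:reduced} is independent of \eqref{eq:budd}. \emph{Is there a natural projection from maps to reduced maps that preserves $\Geod$ and sends $w_{\bt(q)}$ to $w_{\bt'}$?} This would give the explicit cancellation asked for in Question~1 of \cite{Budd}.
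\end{enumerate}

\subsection{Strategy and outline}

We introduce a weight $z$ per face or per vertex and show that the resulting generating function of $\maps_\chi$ has no singularity in the closed unit disk, except at $z=1$ when $q=1$.
In Section~\ref{sec:cut} we cut maps along geodesics and find that singularities can have two sources: the ordinary disk functions $F_{2j}$, and the zeros of their Hankel determinants.
Section~\ref{sec:reduced} contains the proof of Theorem~\ref{thm:reduced}.

The disk functions are determined by a single entire function $G_q$.
In Section~\ref{sec:kingman} we identify $G_q$ with a generating function of Kingman's coalescent, so that its zeros are real, and deduce Theorem~\ref{thm:threshold}.
(A Lee-Yang property of a different function, the Laplace transform of the DSSYK spectral density, was recently proved in \cite{Basu}. It is not used here.)
In Section~\ref{sec:continuation} the real zeros rule out both kinds of singularity.
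They make the solution of the equation for the disk functions a Pick function of $z$, and they confine the complex spectral density to a sector, so that no Hankel determinant can vanish.
Section~\ref{sec:mainproof} evaluates the generating function at $z=1$ using \eqref{eq:budd} and extracts the bounds.

\section{Geodesics and drawings}

\subsection{Cutting along a geodesic}\label{sec:cut}

In this subsection the $t_{2k}$ are formal variables.
Set $F_0=1$ and $F_j=0$ for odd $j$, and let $D_m=\det(F_{i+j})_{0\le i,j\le m}$.
The next argument adapts the cutting along leftmost geodesics of Bouttier and Guitter \cite{BG}, who first related these determinants to distances in maps.

\begin{lemma}\label{lem:cut}
For $\chi\in\chords_{2n}$ we have $F(\bt;\chi)=\Psi_\chi(F_2,\ldots,F_{2n})$, where $\Psi_\chi$ is an integer polynomial divided by a product of powers of $D_1,\ldots,D_{n-1}$.
\end{lemma}

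\begin{proof}
For $m\ge\ell\ge0$ of equal parity, an \emph{$(m,\ell)$-map} is a map of perimeter $m+\ell$ whose last $\ell$ boundary edges form a shortest path.
We call this path the \emph{base} and the first $m$ boundary edges the \emph{top}.
Whether a map is an $(m,\ell)$-map depends only on its geodesic chord diagram, and we write $\chords_{m,\ell}$ for the diagrams that occur.
An $(m,\ell)$-map is \emph{strict} if the base is the only shortest path between its endpoints.
For $\xi\in\chords_{m,\ell}$ let $F^\circ(\xi)$ count the strict $(m,\ell)$-maps in $\maps_\xi$.

Glue an $(m,\ell)$-map with diagram $\xi$ to an $(m',\ell)$-map with diagram $\zeta$ along their bases.
The seam is a shortest path in both pieces, so both embed isometrically, and distances from one piece to the other are obtained by minimizing over the seam.
The diagram of the glued map thus depends only on $\xi$ and $\zeta$. We denote it by $\xi*\zeta$.

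Conversely, take a map of perimeter $m+m'$ in which the corners $\frac12$ and $m+\frac12$ are at distance $\ell$.
Two shortest paths between these corners can be uncrossed, so one such path is closest to the first $m$ boundary edges.
It is the only one that cuts off a strict first piece.
Hence, for $\chi\in\chords_{m+m'}$ with $d_\chi(\frac12,m+\frac12)=\ell$,
\begin{equation}\label{eq:cut}
F(\bt;\chi)=\sum_{\substack{\xi\in\chords_{m,\ell},\ \zeta\in\chords_{m',\ell}\\ \xi*\zeta=\chi}}F^\circ(\xi)\,F(\bt;\zeta).
\end{equation}

Let $h_\ell$ count all $(\ell,\ell)$-maps. It has constant term $1$.
Let $A_{m,\ell}$ count the strict $(m,\ell)$-maps, with $A_{m,\ell}=0$ if $\ell>m$ or the parities differ.
By \eqref{eq:cut} with $m'=\ell$, all $(m,\ell)$-maps together have weight $A_{m,\ell}h_\ell$, and in particular $A_{\ell,\ell}=1$.
Summing \eqref{eq:cut} for general $m'$ gives $F_{m+m'}=\sum_\ell A_{m,\ell}h_\ell A_{m',\ell}$.
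Since $A$ is unitriangular,
\begin{equation}\label{eq:hankel}
D_m=h_0h_1\cdots h_m.
\end{equation}

Next we regard \eqref{eq:cut} with $m'=\ell$ as a square linear system for the unknowns $F^\circ(\xi)$, $\xi\in\chords_{m,\ell}$.
Let $x_0,\ldots,x_\ell$ be the corners along the seam, and $y_0=x_0,y_1,\ldots,y_\ell=x_\ell$ those along the top of the second piece, which is the new base.
The only distances that can differ between $\xi$ and $\xi*\zeta$ are those from a top corner $c$ of $\xi$ to the base.
The function $f_c(j)=d_\xi(c,x_j)$ has increments $\pm1$, and $d_\zeta(x_i,y_j)\ge|i-j|$. Therefore
\begin{equation}\label{eq:triangular}
d_{\xi*\zeta}(c,y_j)=\min_i\big[f_c(i)+d_\zeta(x_i,y_j)\big]\ge f_c(j).
\end{equation}
So the system is triangular when diagrams are ordered by the sum of their distances.

To find its diagonal, let $J$ be the set of $j$ that are a local minimum of some $f_c$.
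If $j$ is a local minimum of $f_c$, then $f_c(i)+|i-j|>f_c(j)$ for $i\ne j$, so equality in \eqref{eq:triangular} forces $d_\zeta(x_j,y_j)=0$.
Conversely, suppose $d_\zeta(x_i,y_i)=0$ for all $i\in J$.
From any $j$ we can descend along $f_c$ to a local minimum $i$, and this $i$ gives equality in \eqref{eq:triangular}.
Thus $\xi*\zeta=\xi$ exactly when the second piece is pinched at all $j\in J$.
The diagonal entry is therefore a product of series $h_i$ with $i\le\ell$.

Let $\mathcal R_n$ be the ring generated by $F_2,\ldots,F_{2n}$ and $D_1^{-1},\ldots,D_{n-1}^{-1}$.
We prove $F(\bt;\chi)\in\mathcal R_n$ by induction on $n$, the case $n=0$ being trivial.
Suppose some chord of $\chi$ is not of the form $\{a,a+n\}$.
After moving the root, which does not change $F(\bt;\chi)$, both its endpoints lie in $\{1,\ldots,n\}$, so that $\ell=d_\chi(\frac12,n+\frac12)<n$.
Apply \eqref{eq:cut} with $m=m'=n$.
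The diagrams $\xi$ and $\zeta$ have size $n+\ell<2n$.
Hence $F(\bt;\zeta)\in\mathcal R_n$ by induction, and $F^\circ(\xi)\in\mathcal R_n$ by induction, the triangular system and \eqref{eq:hankel}.
Only one diagram in $\chords_{2n}$ remains, and its series is $F_{2n}$ minus the sum of the others.
\end{proof}

Let $m_{2j}(q)=\sum_{\chi\in\chords_{2j}}q^{\intersec(\chi)}$.
By \eqref{eq:budd}, the substitution $\bt=\bt(q)$ turns $F_{2j}$ into $m_{2j}(q)$, and turns $h_\ell$ into a polynomial with nonnegative coefficients and constant term $1$.
After clearing denominators, Lemma~\ref{lem:cut} becomes an identity of polynomials in $q$.
Consequently, for all $q\in[0,1]$,
\begin{equation}\label{eq:value}
D_m\big|_{F_{2j}=m_{2j}(q)}\ge1\qquad\text{and}\qquad\Psi_\chi\big(m_2(q),\ldots,m_{2n}(q)\big)=q^{\intersec(\chi)}.
\end{equation}

\subsection{Reduced maps}\label{sec:reduced}

The following proof combines the usual sweeping argument for pseudoline arrangements \cite{FW} with an inclusion-exclusion in the style of Cartier and Foata \cite{CF}.
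For diagrams that encode permutations, the alternating sum in it is the one familiar from the positive braid monoid \cite{Deligne}.

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
The dual of any drawing of $\chi$ has geodesic chord diagram $\chi$, as shown in the proof of \cite[Prop.~3]{Budd}.
The drawing is recovered from its dual by joining opposite sides of each inner face.
So the reduced maps in $\maps_\chi$ correspond bijectively to the drawings of $\chi$.
Two arcs meet exactly when their chords cross.
If $k_v$ arcs pass through the crossing point $v$, it follows that $\sum_v\binom{k_v}2=\intersec(\chi)$.
Hence there are finitely many drawings, and we have to show that
\[
Z(\chi):=\sum_{\text{drawings of }\chi}\ \prod_v(-1)^{k_v}=1.
\]
We use induction on $n+\intersec(\chi)$, starting from $Z(\emptyset)=1$.
Deleting a chord $\{j,j+1\}$ does not change $Z$, so we assume that $\chi\neq\emptyset$ has no such chord.

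Orient each arc away from its smaller endpoint, its \emph{start}.
We claim that a drawing has no directed cycle.
Otherwise take a simple directed cycle that encloses as few regions as possible.
No arc enters its interior, for that arc would cut off a smaller directed cycle.
So at each crossing point the cycle changes arcs, turning always left or always right.
An arc that crosses another from right to left has the larger start of the two.
The starts are thus strictly monotone around the cycle, which is impossible.

Call a crossing point \emph{exposed} if it is the first one on each of its arcs and the starts of these arcs are consecutive integers.
Every drawing has an exposed point.
Indeed, let $I$ be a minimal nonempty interval of integers that is a union of chords.
Its arcs meet no other arcs, and some of them cross, because there is no chord $\{j,j+1\}$.
By acyclicity, one of their crossing points $v$ is the first on all of its arcs.
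These arcs cross pairwise, so their starts $a_1<\cdots<a_k$ precede all their other endpoints.
No arc can then leave the triangle with corners $a_i,a_{i+1},v$.
The integers strictly between $a_i$ and $a_{i+1}$ therefore form a union of chords, which is empty by minimality of $I$.
So $v$ is exposed.

It follows that the sum of $(-1)^{|S|}\prod_v(-1)^{k_v}$, over all drawings with a marked set $S$ of exposed points, is zero.
To $S$ we associate the set $J$ of those $j$ for which $j$ and $j+1$ are starts of arcs through the same point of $S$.
Then $|J|=\sum_{v\in S}(k_v-1)$, and $J$ is contained in
\[
J_\chi=\{j:\ j+1<\chi(j)<\chi(j+1)\},
\]
which is therefore nonempty.
Conversely, for any $J\subset J_\chi$, linking $j$ to $j+1$ for $j\in J$ produces disjoint intervals, each consisting of starts of pairwise crossing chords.
Let $\chi_J$ be the diagram obtained by reversing each of these intervals.
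This uncrosses the chords within each interval and changes no other crossing.
Pushing the boundary of the disk across the points of $S$ is a bijection from the marked drawings with associated set $J$ to the drawings of $\chi_J$.
Hence
\[
0=\sum_{J\subset J_\chi}(-1)^{|J|}Z(\chi_J)=Z(\chi)+\sum_{\emptyset\ne J\subset J_\chi}(-1)^{|J|}=Z(\chi)-1,
\]
where the second step uses the induction hypothesis.
\end{proof}

\section{Summation}

\subsection{Preliminaries on disk functions}\label{sec:prelim}

For general weights let
\[
U_\bt(r)=r-\sum_{k\ge1}\binom{2k-1}{k}t_{2k}r^k,
\]
and let $R=R(\bt)$ be the formal power series solving $U_\bt(R)=1$.
Maps of perimeter $2j$ with a marked vertex, and a weight $u$ for every other vertex, have generating function $\binom{2j}jR_u^j$, where $U_\bt(R_u)=u$ (see \cite{BDG} and \cite[Ch.~3]{Curien}).
Integrating over $u\in[0,1]$ gives the standard formula
\begin{equation}\label{eq:disk}
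F_{2j}(\bt)=\binom{2j}j\int_0^Rr^j\,U_\bt'(r)\,\rmd r.
\end{equation}
A nonnegative sequence $\bt$ is \emph{admissible} if $U_\bt(r)=1$ has a positive solution.
For each $j\geq1$ this is equivalent to $F_{2j}(\bt)<\infty$, and it implies that the series $R(\bt)$ converges (see \cite{MM} and \cite[Sec.~3.3]{Curien}).
If $\bt$ is complex and $|\bt|$ is admissible, all these series converge absolutely.
Then \eqref{eq:disk} and Lemma~\ref{lem:cut}, with denominators cleared, hold as identities between numbers.

\subsection{The weights and Kingman's coalescent}\label{sec:kingman}

Put $G_q=1-U_{\bt(q)}$. From \eqref{eq:weights} we find, for $|q|<1$,
\begin{equation}\label{eq:bk}
G_q(r)=1+\sum_{k\ge1}b_k\frac{(-r)^k}{k!},\qquad t_{2k}(q)=\delta_{k,1}+(-1)^k\frac{(k-1)!}{(2k-1)!}\,b_k,
\end{equation}
where
\begin{equation}\label{eq:muk}
b_k=(1-q)^k\mu_k,\qquad\mu_k=\sum_{\ell\ge k}(2\ell-1)\frac{(\ell+k-2)!}{(k-1)!\,(\ell-k)!}\,q^{\binom\ell2}.
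\end{equation}
Comparing with the shifted Legendre polynomials $p_m$ of \eqref{eq:legendre}, with $m=\ell-1$, we obtain
\begin{equation}\label{eq:g}
G_q(r)=g\big((1-q)r\big),\qquad g(x)=1-\sum_{m\ge0}(2m+1)\,q^{\binom{m+1}2}\int_0^xp_m(y)\,\rmd y.
\end{equation}
By \eqref{eq:growth} this is an entire function.
We write $\alpha=1/(1-q)$.
Orthogonality of the $p_m$ and Jacobi's identity \eqref{eq:jacobi} give, for $0\le q<1$,
\begin{equation}\label{eq:edge}
G_q(\alpha)=0,\qquad G_q'(\alpha)=-(1-q)\prod_{k\ge1}(1-q^k)^3<0.
\end{equation}

\begin{lemma}\label{lem:realzeros}
For $0<q<1$, the function $G_q$ is a locally uniform limit of polynomials $\prod_{j=1}^d(1-r/\alpha_j)$ with $d\ge2$ and $\alpha=\alpha_1\le\cdots\le\alpha_d$.
\end{lemma}

\begin{proof}
Let $(K_\lambda)_{\lambda\ge0}$ be the Markov chain that starts at $d$ and jumps from $k$ to $k-1$ at rate $\binom k2$.
This is the number of blocks in Kingman's coalescent.
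Liggett and Vandenberg-Rodes \cite[Thm.~1.1]{LV} proved that this chain preserves real-rootedness of probability generating functions.
So the polynomial $\mathbb E[s^{K_\lambda}]$, of degree $d$, has only real zeros.
They are nonpositive and include $0$.
Thus $g_d(x)=\mathbb E[(1-x)^{K_\lambda}]$ satisfies $g_d(0)=1$ and $g_d(1)=0$, and has all its zeros in $[1,\infty)$.
It remains to show that $g_d\to g$ when $q=e^{-\lambda}$.

The forward equation of the chain reads
\begin{equation}\label{eq:pde}
\partial_\lambda g_d=\tfrac12x(1-x)\,\partial_x^2g_d.
\end{equation}
By \eqref{eq:legendreode}, $\int_0^xp_m$ is an eigenfunction of the operator on the right with eigenvalue $-\binom{m+1}2$.
Expanding the initial condition $(1-x)^d$ therefore gives
\[
g_d(x)=1-\sum_{m<d}c_{d,m}(2m+1)\,q^{\binom{m+1}2}\int_0^xp_m(y)\,\rmd y,\qquad c_{d,m}=\int_0^1d\,(1-y)^{d-1}p_m(y)\,\rmd y.
\]
Here $|c_{d,m}|\le1$ and $c_{d,m}\to p_m(0)=1$ as $d\to\infty$.
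Dominated convergence, using \eqref{eq:growth}, completes the proof.
\end{proof}

In particular $\mu_k$ is the $k$th factorial moment of the number of blocks of the coalescent started from infinity, for which \eqref{eq:muk} is the classical formula \cite{Tavare}.

\begin{lemma}\label{lem:monotone}
As $q$ increases from $0$ to $1$, $b_k$ increases strictly from $\delta_{k,1}$ to $2^k$.
\end{lemma}

\begin{proof}
Put $q=e^{-\lambda}$.
Viewing \eqref{eq:muk} as a Riemann sum, we find that as $\lambda\to0$,
\[
\lambda^k\mu_k\to\frac{2}{(k-1)!}\int_0^\infty s^{2k-1}e^{-s^2/2}\,\rmd s=2^k.
\]
This gives the limit of $b_k$.
The function $g$ also solves \eqref{eq:pde}, and $\mu_k=(-1)^kg^{(k)}(0)$, so
\[
\partial_\lambda\log\mu_k=-\frac k2\Big(\frac{\mu_{k+1}}{\mu_k}+k-1\Big).
\]
Newton's inequalities for the real-rooted polynomials $g_d$ give $\mu_k\mu_{k+2}\le\mu_{k+1}^2$ in the limit.
Hence $y=\mu_k/\mu_{k+1}$ satisfies
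\[
\partial_\lambda\log y\le-\frac k2\Big(\frac1y+k-1\Big)+\frac{k+1}2\Big(\frac1y+k\Big)=\frac1{2y}+k.
\]
Since $y\to0$ as $\lambda\to0$, integration yields $y\le(e^{k\lambda}-1)/(2k)$.
The function $s\coth s$ is increasing for $s>0$, so
\[
\frac1y+k\ge k\coth\frac{k\lambda}2\ge\coth\frac\lambda2=1+\frac2{e^\lambda-1}.
\]
It follows that
\[
\partial_\lambda\log b_k=\frac k{e^\lambda-1}-\frac k2\Big(\frac1y+k-1\Big)\le0.
\]
The monotonicity is strict because $b_k$ is analytic in $q$ and not constant.
\end{proof}

By \eqref{eq:bk} and Lemma~\ref{lem:monotone}, $G_q$ depends continuously on $q\in[0,1]$, locally uniformly in $r$, with $G_0(r)=1-r$ and $G_1(r)=e^{-2r}$.
Also $-G_q'(0)=b_1\in[1,2]$.
Setting $\alpha=\infty$ for $q=1$, we have for all $q\in[0,1]$ that
\begin{equation}\label{eq:shape}
\begin{gathered}
G_q>0\ \text{ and }\ -G_q'>0\ \text{ on }(-\infty,\alpha),\\
-G_q'\text{ is nonincreasing and }-G_q'/G_q\text{ is nondecreasing there}.
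\end{gathered}
\end{equation}
This is clear for $q=0,1$ and for the polynomials of Lemma~\ref{lem:realzeros}.
The monotonicity passes to the limit, and so does the strict positivity by Hurwitz's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By \eqref{eq:bk} and Lemma~\ref{lem:monotone}, $(-1)^kt_{2k}(q)$ vanishes at $q=0$ and is strictly increasing.
This proves the first claim and determines the signs.
For $q\in(0,1]$ let $\kappa(q)=\min_{r>0}G_q(-r)/r$.
Since $b_2>0$, the minimum is attained, and $\kappa$ is continuous and strictly increasing.
We have $\kappa(1)=2e$, while $\kappa(q)\le G_q(-2)/2\to\frac32$ as $q\to0$.
So there is a unique $q_*\in(0,1)$ with
\begin{equation}\label{eq:qstar}
\min_{r>0}\frac{G_{q_*}(-r)}r=2.
\end{equation}

For the weights $x^k|t_{2k}(q)|$ with $x>0$, the equation $U(r/x)=1$ reads $G_q(-r)/r=1+1/x$.
These weights are therefore admissible if and only if $\kappa(q)\le1+1/x$.
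Taking $x=1$ gives absolute convergence for $0<q\le q_*$, and the case $q=0$ is trivial.

If $q>q_*$, the weights fail to be admissible for some $x<1$.
Maps of equal perimeter with equally many edges have the same sign, so for the single chord $\sum_Na_N^{\mathsf E}x^N$ has radius of convergence less than $1$.
For any other nonempty $\chi$, fix $\map_0\in\maps_\chi$ and glue an arbitrary map of perimeter $2$ along its first boundary edge.
The result lies in $\maps_\chi$.
A map with $N$ edges arises at most $N$ times, since the seam determines the piece that was glued.
So the radius of convergence for $\chi$ is less than $1$ as well, and $a_N^{\mathsf E}(q;\chi)$ is unbounded.
\end{proof}

\subsection{Analytic continuation}\label{sec:continuation}

We treat the two orderings together, writing $\eps=1$ for faces and $\eps=0$ for vertices.
Define the weights $\bt^z$ by
\[
t^z_{2k}=z\,t_{2k}(q)\quad(\eps=1),\qquad t^z_{2k}=z^{k-1}t_{2k}(q)\quad(\eps=0).
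\]
This multiplies the weight of a map of perimeter $2n$ by $z^{\mathsf F(\map)}$ in the first case and, by Euler's formula, by $z^{\mathsf V(\map)-n-1}$ in the second.
With $G=G_q$ we have
\begin{equation}\label{eq:Uz}
U_{\bt^z}(r)=(1-z)r+z\big(1-G(r)\big)\quad(\eps=1),\qquad U_{\bt^z}(r)=\frac{1-G(zr)}z\quad(\eps=0).
\end{equation}
In terms of $\rho=z^{1-\eps}R$, the equation $U_{\bt^z}(R)=1$ becomes
\begin{equation}\label{eq:rho}
(1-z)(\rho-1)^\eps=z^\eps G(\rho),\qquad\rho(0)=\eps.
\end{equation}
It has a unique analytic solution near $z=0$.
Its derivative $\rho'(0)$ equals $G(1)$ if $\eps=1$ and $-1/G'(0)$ if $\eps=0$.
Formula \eqref{eq:disk} takes the form
\begin{equation}\label{eq:Fz}
F_{2j}(z)=\binom{2j}jR^{j+1}\int_0^1c^j\phi_z(c)\,\rmd c,\qquad\phi_z(c)=\eps(1-z)-z^\eps G'(c\rho(z)).
\end{equation}
We take this as the definition of $F_{2j}(z)$ wherever $\rho$ has been continued, and note that $F_0(z)=1$.
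Let $D_m(z)$ be the corresponding Hankel determinants.

\begin{proposition}\label{prop:pick}
For $q\in[0,1]$ there is a finite nonnegative measure $\nu$ on $[0,1]$ such that
\begin{equation}\label{eq:pick}
\rho(z)=\eps+\int\frac z{1-xz}\,\nu(\rmd x).
\end{equation}
This continues $\rho$ to $\Omega=\mathbb C\setminus[1,\infty)$, and the continuation is jointly continuous in $(q,z)$.
For nonreal $z$ and $c\in[0,1]$, the value $\phi_z(c)$ lies in the cone
\[
\Gamma_z=\{a(1-z)+bz^\eps:\ a,b\ge0\}.
\]
\end{proposition}

\begin{proof}
First replace $G$ by a polynomial $\prod_{j=1}^d(1-r/\alpha_j)$ with $d\ge2$ and $1<\alpha_1\le\cdots\le\alpha_d$.
Equation \eqref{eq:rho} says that $\Phi(\rho)=\omega$, where
\[
\Phi(r)=\frac{(r-1)^\eps}{G(r)},\qquad\omega=\frac{z^\eps}{1-z}.
\]
The M\"obius map $z\mapsto\omega$ preserves the upper half-plane $\mathbb H$ and sends $(-\infty,1)$ onto $(-\eps,\infty)$.

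If $\eps=0$, the finite critical points of $\Phi$ are the zeros of $G'$, which are real.
Moreover $\Phi$ maps $(-\infty,\alpha_1)$ onto $(0,\infty)$ with positive derivative.
If $\eps=1$, the finite critical points are the zeros of $G-(r-1)G'$, a polynomial of degree $d$.
By Rolle's theorem for $G/(r-1)$, at least $d-1$ of them, counted with multiplicity, lie in $[\alpha_1,\alpha_d]$.
The last one is the point $\beta$ where $\Phi$ attains its minimum on $(-\infty,1)$, which exists because $\Phi$ is negative there and vanishes at both ends.
So $\Phi'>0$ on $(\beta,\alpha_1)$.
The image of this interval contains $(-1,\infty)$, since $\Phi(\beta)\le\Phi(0)=-1$.

In both cases the relevant branch of $\Phi^{-1}$ is analytic along $(-\eps,\infty)$, with positive derivative.
All critical values of $\Phi$ are real or infinite, so this branch extends to both open half-planes.
On $\mathbb H$ it omits $\mathbb R\cup\{\infty\}$, and therefore maps $\mathbb H$ into $\mathbb H$.
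Thus $\rho$ is analytic on $\Omega$, real on $(-\infty,1)$, and preserves $\mathbb H$.
Formula \eqref{eq:pick} is the Nevanlinna representation of such a function \cite[Ch.~II]{Donoghue}, and $\nu$ has total mass $\rho'(0)$.

For $z\in\mathbb H$ put $\vartheta=-\sum_j\arg(1-\rho/\alpha_j)$, using principal values. Then
\[
\eps\arg(\rho-1)+\vartheta=\arg\omega.
\]
Indeed, both sides are continuous on $\mathbb H$, agree modulo $2\pi$, and tend to $0$ as $z\to\frac12$, because $\eps<\rho(\frac12)<\alpha_1$.
In particular $0<\vartheta\le\arg\omega<\pi$.
Now write
\[
-G'(c\rho)=-G'(0)\prod_{j=1}^{d-1}(1-c\rho/\beta_j),\qquad\alpha_j\le\beta_j\le\alpha_{j+1}.
\]
The angle $-\arg(1-x\rho)$ increases with $x\ge0$, and $c/\beta_j\le1/\alpha_j$.
So $-G'(c\rho)$ has an argument in $[-\vartheta,0]$, and lies in the cone spanned by $1$ and $1/\omega$.
Multiplying by $z^\eps$ and adding $\eps(1-z)$ gives $\phi_z(c)\in\Gamma_z$.
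The lower half-plane follows by conjugation.

By Lemma~\ref{lem:realzeros} and continuity in $q$, every $G_q$ with $q\in[0,1]$ is a locally uniform limit of such polynomials.
The masses of their measures are bounded, so a subsequence of the measures converges weakly.
The functions \eqref{eq:pick} then converge locally uniformly on $\Omega$ to a solution of \eqref{eq:rho} for $G_q$, and this solution is unique.
The cone condition passes to the limit because $\Gamma_z$ is closed.
The same compactness argument, applied to a convergent sequence of values of $q$, proves joint continuity.
\end{proof}

\begin{proposition}\label{prop:nozeros}
For $q\in[0,1]$, no $D_m(z)$ vanishes on $\{|z|\le1\}\setminus\{1\}$.
If $q<1$, there is $\eta=\eta(q)>0$ such that on the disk $|z|<1+\eta$ the function $\rho$ is analytic and no $D_m(z)$ vanishes.
In that case $F_{2j}(1)=m_{2j}(q)$.
\end{proposition}

\begin{proof}
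For $q=0$ we have $R=1$ and $\phi_z=1$, so the $F_{2j}(z)$ are the Catalan numbers $m_{2j}(0)$ and everything follows from \eqref{eq:value}.
Let $q>0$.
Then $\nu\neq0$, so $\rho$ is strictly increasing on $(-\infty,1)$.
For $0<z<1$, equation \eqref{eq:rho} gives $G(\rho)>0$, and hence $\eps<\rho<\alpha$.

Suppose $q<1$.
Then $\rho(1^-)$ is a zero of $G$, so it equals $\alpha$ by \eqref{eq:shape}.
Since $G'(\alpha)\ne0$, the implicit function theorem continues $\rho$ across $z=1$.
The Taylor coefficients of \eqref{eq:pick} are nonnegative, so by Pringsheim's theorem the radius of convergence of $\rho$ exceeds $1$.
At $z=1$, formulas \eqref{eq:Fz} and \eqref{eq:g} give
\[
F_{2j}(1)=\frac1{(1-q)^j}\sum_{m\ge0}q^{\binom{m+1}2}(2m+1)\binom{2j}j\int_0^1x^jp_m(x)\,\rmd x=m_{2j}(q),
\]
by \eqref{eq:legendremoment} and the Touchard-Riordan formula \eqref{eq:touchard}.

We next check that $\phi_z\ge0$ for real $z\in[-1,1)$.
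If $\eps=0$, or if $\eps=1$ and $z\ge0$, then $\phi_z>0$ by \eqref{eq:shape}.
If $\eps=1$ and $z<0$, then $0<\rho<1$, because $\rho=0$ never solves \eqref{eq:rho}.
In this case \eqref{eq:shape} gives
\[
\phi_z(c)\ge1+|z|(1-b_1)\ge2-b_1\ge0.
\]
For $q<1$ we have $b_1<2$ and $G'(\alpha)<0$, so $\phi_z(c)>0$ for all $(z,c)\in[-1,1]\times[0,1]$.
By continuity this remains true for real $z$ with $|z|<1+\eta$, if $\eta$ is small.

Together with Proposition~\ref{prop:pick}, this shows that for every $z$ in the statement the values of $\phi_z$ lie in a closed sector of opening less than $\pi$.
Choose $\sigma\in\mathbb C$ such that $\operatorname{Re}(\sigma\phi_z(c))>0$ whenever $\phi_z(c)\ne0$.
Since $F_0(z)=1$, we have $R\ne0$ and $\phi_z\not\equiv0$.
Fix a square root of $R$.
For both parities of $j$, \eqref{eq:Fz} can be written as
\[
F_j(z)=R^{1+j/2}\int_0^1\int_0^\pi(2\sqrt c\cos\tau)^j\,\phi_z(c)\,\frac{\rmd\tau}\pi\,\rmd c.
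\]
Suppose $(v_0,\ldots,v_m)$ is in the kernel of the Hankel matrix, and put $P(x)=\sum_jv_jR^{j/2}x^j$.
Then $x^iP(x)$ integrates to zero for every $i\le m$, where $x=2\sqrt c\cos\tau$.
As $x$ is real, a linear combination of these equations gives
\[
\int_0^1\int_0^\pi|P(2\sqrt c\cos\tau)|^2\operatorname{Re}\big(\sigma\phi_z(c)\big)\,\rmd\tau\,\rmd c=0.
\]
So $P$ vanishes on an interval, and $v=0$. Hence $D_m(z)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Fix $\chi\in\chords_{2n}$ and $\eps\in\{0,1\}$, and let
\[
f(z)=\Psi_\chi\big(F_2(z),\ldots,F_{2n}(z)\big).
\]

\paragraph{Taylor coefficients.}
As $z\to0$, $U_{|\bt^z|}(r)$ tends to $r$ if $\eps=1$ and to $(2-b_1)r$ if $\eps=0$.
So unless $(q,\eps)=(1,0)$, the sequence $|\bt^z|$ is admissible for small $z$.
By Section~\ref{sec:prelim}, we then have $f(z)=F(\bt^z;\chi)$ near $0$, with the sum over maps converging absolutely.
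Hence the sums defining $a_N^{\mathsf F}$ and $a_N^{\mathsf V}$ converge absolutely, and
\[
[z^N]f=a_N^{\mathsf F}(q;\chi)\quad(\eps=1),\qquad[z^N]f=a^{\mathsf V}_{N+n+1}(q;\chi)\quad(\eps=0).
\]
No map of perimeter $2n$ has fewer than $n+1$ vertices.
By Propositions~\ref{prop:pick} and~\ref{prop:nozeros}, the coefficients of $f$ are continuous in $q\in[0,1]$.
So the limit defining $a_N^{\mathsf V}(1;\chi)$ exists, and the formula also holds for $(q,\eps)=(1,0)$.

\paragraph{The case $q<1$.}
By Proposition~\ref{prop:nozeros}, $f$ is analytic for $|z|<1+\eta(q)$, and $f(1)=q^{\intersec(\chi)}$ by \eqref{eq:value}.
This proves \eqref{eq:main} for $q<1$, and (i).

\paragraph{Uniform bounds.}
All implied constants below depend only on $n$.
For $q=0$ the function $f$ is constant, so let $q\in(0,1]$.
For real $0<z<1$, the logarithmic derivative of \eqref{eq:rho} is
\[
\rho'(z)\Big(\frac\eps{\rho-1}-\frac{G'(\rho)}{G(\rho)}\Big)=\frac\eps z+\frac1{1-z},
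\]
where the terms containing $\eps$ are absent if $\eps=0$.
By \eqref{eq:shape} the bracket is at least $b_1\ge1$, so $\rho'(z)\le1/(z(1-z))$.

Now let $z=1-\delta e^{i\tau}$ with $0<\delta\le\frac12$ and $|\tau|\le\frac{3\pi}4$, and put $L=\log(1/\delta)$.
For $x\in[0,1]$ we have
\[
|1-xz|=|1-x+x\delta e^{i\tau}|\ge\cos\tfrac{3\pi}8\,(1-x+x\delta)\ge\tfrac13\big(1-x(1-\delta)\big).
\]
Since $\rho'(z)=\int(1-xz)^{-2}\nu(\rmd x)$, this gives $|\rho'(z)|\le9\rho'(1-\delta)\le18/\delta$.
On the arc $\delta=\frac12$, the functions $\rho$ and $F_2,\ldots,F_{2n}$ are bounded uniformly in $q$ by continuity.
Integrating inwards from this arc, we obtain $\rho(z)=O(L)$.

For $j\ge1$, integration by parts turns the integral in \eqref{eq:disk} into $j\int_0^Rr^{j-1}(1-U_\bt(r))\,\rmd r$, whose integrand vanishes at $r=R$.
Inserting \eqref{eq:Uz} and differentiating under the integral sign gives
\begin{equation}\label{eq:ode}
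\begin{aligned}
\big(z^{j+1}F_{2j}\big)'&=\binom{2j}j\rho^j&&(\eps=0),\\
\big(z^{-1}F_{2j}\big)'&=\binom{2j}j\frac1{z^2}\Big(\frac j{j+1}\rho^{j+1}-\rho^j\Big)&&(\eps=1).
\end{aligned}
\end{equation}
For $1\le j\le n$ it follows successively that
\[
F_{2j}=O(1),\qquad F_{2j}'=O(L^{j+\eps}),\qquad F_{2j}''=O(L^{j+\eps-1}/\delta).
\]
For $q<1$, integration from $z=1$ then yields
\begin{equation}\label{eq:near}
F_{2j}(z)=m_{2j}(q)+O(\delta L^{n+1}).
\end{equation}
By continuity in $q$ at fixed $z$, this estimate also holds for $q=1$.

By \eqref{eq:value} and \eqref{eq:near}, there is $\delta_0>0$, independent of $q$, such that $|D_m(z)|\ge\frac12$ for $m<n$ and $\delta\le\delta_0$.
In this region the first and second derivatives of $\Psi_\chi$ are bounded, so the chain rule gives
\begin{equation}\label{eq:second}
f''(z)=O(L^{n+\eps-1}/\delta).
\end{equation}
On the compact set where $q\in[0,1]$, $|z|\le1$ and $|z-1|\ge\delta_0/2$, the determinants do not vanish, by Proposition~\ref{prop:nozeros}.
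By joint continuity, $f$ is analytic in $z$ and uniformly bounded on a neighborhood of this set.
Hence there is $\eta_0>0$, independent of $q$, such that $f''$ is analytic on
\[
\Delta=\{z\neq1:\ |z|<1+\eta_0,\ |\arg(z-1)|>\pi/4\},
\]
satisfies \eqref{eq:second} near $1$, and is uniformly bounded on the rest of $\Delta$.

The transfer theorem \cite[Thm.~VI.3]{FS} states that a function analytic on such a domain, and of order $O(|1-z|^{-1}|\log(1-z)|^{p})$ near $1$, has Taylor coefficients $O((\log N)^p)$.
Its proof bounds a Cauchy integral, so the constant depends only on $\Delta$, $p$ and the bounds on the function.
Applied to $f''$, it gives $[z^N]f=O(N^{-2}(\log N)^{n+\eps-1})$, which is (ii).
Letting $q\uparrow1$ in \eqref{eq:main} and using dominated convergence proves \eqref{eq:main} for $q=1$.

\paragraph{Optimality.}
For $q=1$ we have $G(r)=e^{-2r}$, and \eqref{eq:rho} gives $\rho(z)\sim\frac12\log\frac1{1-z}$ as $z\uparrow1$.
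By \eqref{eq:ode}, $F_{2n}'(z)$ is then asymptotic to a positive multiple of $(\log\frac1{1-z})^{n+\eps}$.
If $[z^N]f$ were $o(N^{-2}(\log N)^{n+\eps-1})$ for every $\chi\in\chords_{2n}$, summing over $\chi$ would give $F'_{2n}(z)=o((\log\frac1{1-z})^{n+\eps})$.
This contradiction proves (iii). \qed

\medskip
The example after Theorem~\ref{thm:main} is the case $j=1$, $\eps=0$ of \eqref{eq:ode}, which for $q=1$ reads $(z^2F_2)'=-\log(1-z)$.

\subsection{A counterexample for negative \texorpdfstring{$q$}{q}}

\begin{proposition}\label{prop:negative}
For $q=-\frac12$ and the diagram with a single chord, the sum defining $a_2^{\mathsf V}$ diverges, and so does the series $\sum_Na_N^{\mathsf F}$.
\end{proposition}

\begin{proof}
We have $1-t_2=\frac32(1-\frac32-\frac58+\frac7{64}+\cdots)<0$, so $a_2^{\mathsf V}=\sum_{j\ge0}t_2^j$ diverges.

Now let $\eps=1$.
Keep the terms $m\le5$ in \eqref{eq:g} and bound the others using $|p_m|\le4^m$ on $[0,\frac32]$, which follows from \eqref{eq:growth}.
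This gives
\[
|G(1)+0.39|<0.05,\qquad|G'(1)-1.12|<0.05.
\]
Equations \eqref{eq:rho} and \eqref{eq:ode} hold near $z=0$, since they only require $G$ to be entire. They give
\[
\rho(z)=1+G(1)\big[z+(1+G'(1))z^2+\cdots\big],\qquad(\rho-1)^2=1-F_2+zF_2'.
\]
Suppose that $\sum_Na_N^{\mathsf F}$ converges.
Then $(\rho-1)^2$ extends analytically to the unit disk, with a double zero at the origin.
It has no other zero: approaching one of smallest modulus, \eqref{eq:rho} would give $G(1)=0$.
So $\rho$ is analytic in the unit disk.
It is also injective there, because \eqref{eq:rho} is affine in $z$ and can have two solutions $z$ only if $\rho=1$ and $G(1)=0$.
Bieberbach's inequality $|c_2|\le2$ for injective analytic functions $z+c_2z^2+\cdots$ on the unit disk now gives $|1+G'(1)|\le2$.
This contradicts $G'(1)>1$.
\end{proof}

\appendix
\section{Legendre polynomials and \texorpdfstring{$q$}{q}-series}

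We collect the classical formulas used above.
The shifted Legendre polynomials are
\begin{equation}\label{eq:legendre}
p_m(x)=P_m(1-2x)=\sum_{j=0}^m\frac{(m+j)!}{(m-j)!\,j!^2}(-x)^j.
\end{equation}
They satisfy $p_m(0)=1$, $p_m(1)=(-1)^m$ and $|p_m|\le1$ on $[0,1]$, as well as
\begin{equation}\label{eq:legendreode}
\big(x(1-x)p_m'\big)'=-m(m+1)p_m,\qquad\int_0^1p_mp_k\,\rmd x=\frac{\delta_{m,k}}{2m+1}.
\end{equation}
Laplace's integral for $P_m$ gives, for complex $y$,
\begin{equation}\label{eq:growth}
|P_m(y)|\le\big(|y|+\sqrt{|y^2-1|}\big)^m.
\end{equation}
The moments are
\begin{equation}\label{eq:legendremoment}
(2m+1)\binom{2j}j\int_0^1x^jp_m(x)\,\rmd x=(-1)^m\left[\binom{2j}{j-m}-\binom{2j}{j-m-1}\right],
\end{equation}
where both sides vanish for $m>j$.
Jacobi's identity is
\begin{equation}\label{eq:jacobi}
\sum_{m\ge0}(-1)^m(2m+1)\,q^{\binom{m+1}2}=\prod_{k\ge1}(1-q^k)^3.
\end{equation}
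The Touchard-Riordan formula \cite{Riordan} is
\begin{equation}\label{eq:touchard}
m_{2j}(q)=\frac1{(1-q)^j}\sum_{m=0}^j(-1)^m\left[\binom{2j}{j-m}-\binom{2j}{j-m-1}\right]q^{\binom{m+1}2}.
\end{equation}

\end{document}
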